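\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mc}{\mathcal}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
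\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\dlog}{dlog}

\title{Semi-homogeneous vector bundles on abelian varieties:\\ essential skeletons for arbitrary reduction and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a complete algebraically closed non-Archimedean field. We determine the essential skeleton of the moduli space of semi-homogeneous vector bundles on $A$, with no assumption on the reduction of $A$, the characteristic, or the residue characteristic. It is a moduli space of tropical vector bundles, with exactly one exception: for non-simple bundles on elliptic curves in residue characteristic two it is strictly larger, and we compute it. This extends a theorem of Gross, Kaur, Ulirsch, and Werner on totally degenerate abelian varieties in characteristic zero. The main tool is an estimate for Temkin's K\"ahler seminorm on symmetric powers that allows for wild ramification.
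\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Gross, Kaur, Ulirsch, and Werner \cite{GKUW} have identified the essential skeleton of the moduli space of semi-homogeneous bundles on an abelian variety with a tropical moduli space. They assume that the abelian variety is totally degenerate and that the ground field has characteristic zero. The purpose of this article is to compute the skeleton without either assumption.

Our ground field $K$ is algebraically closed, of any characteristic. Starting with Section \ref{sec:trop} it is complete for a non-trivial non-Archimedean absolute value, and $p\geq 0$ denotes its \emph{residue} characteristic.

\subsection*{The moduli spaces}
Let $A$ be an abelian variety of dimension $g\geq1$ over $K$. A vector bundle $E$ on $A$ is \emph{semi-homogeneous} if each of its translates is a twist of $E$ by a line bundle. Its \emph{slope} is $[\det E]/\operatorname{rk}E\in\NS(A)_\Q$. By \cite{Mukai}, the simple semi-homogeneous bundles of a given slope $H$ all have the same rank $n(H)$. The class $H$ also defines a rational homomorphism $A\to A^\vee$. Its graph is an abelian subvariety $A_H\subseteq A\times A^\vee$, and we write $\pi\colon A_H\to A$ for the projection.

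\begin{maintheorem}[see Proposition \ref{prop:simple} and Theorem \ref{thm:moduli}]\label{mainA}
The semi-homogeneous bundles of slope $H$ and rank $k\cdot n(H)$ form a connected component $S_{H,k}(A)$ of the moduli scheme of semistable sheaves. The underlying reduced scheme $M_{H,k}(A)$ satisfies
\[
M_{H,1}(A)\cong\Pic^{\pi^*H}(A_H)\qquad\text{and}\qquad M_{H,k}(A)\cong\Sym^kM_{H,1}(A).
\]
If $\operatorname{char}K=0$, then $S_{H,k}(A)$ is reduced.
\end{maintheorem}

In \cite[Theorem A]{GKUW} these isomorphisms are proved in characteristic zero for the \emph{normalization} of $S_{H,k}(A)$, so the two meanings of $M_{H,k}(A)$ agree. For $k=1$ see also \cite{Gulbrandsen,Lane}. Our proof is a Fourier--Mukai argument in the spirit of \cite{Mukai81}. The reducedness statement rests on Vaccarino's theorem \cite{Vaccarino}, which Bottini and Carini \cite{BottiniCarini} have used in the same way for complex moduli spaces under a formality assumption. We do not know whether $S_{H,k}(A)$ is always reduced in positive characteristic; this does not affect the topological space $S_{H,k}(A)^{\an}$.

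\subsection*{Tropicalization and the essential skeleton}
Raynaud's uniformization $A^{\an}=G^{\an}/\Lambda$ by a semi-abelian variety gives a real torus $A^{\trop}=N_\R/\Lambda$, whose dimension is the toric rank of $A$. Let $\Lambda_H\subseteq\Lambda$ be the period lattice of $A_H$. In Section \ref{sec:trop} we define a map
\[
\trop\colon M_{H,k}(A)^{\an}\longrightarrow M^{\Lambda_H}_{H,k}(A^{\trop})
\]
to the moduli space of semi-homogeneous tropical bundles that \cite{GKUW} attaches to this sublattice. In the totally degenerate case we recover their lattice and their map.

The \emph{essential skeleton} $\Sigma(M_{H,k}(A))$ is the locus where the natural bicanonical form on $M_{H,k}(A)$ has maximal size (Definition \ref{def:skeleton}). This notion goes back to \cite{KS,MN} for discretely valued fields. Over our field $K$, size is measured by Temkin's K\"ahler seminorm \cite{Temkin}.

\begin{maintheorem}[see Theorems \ref{thm:skeleton} and \ref{thm:exception}]\label{mainB}
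Let $A$ be any abelian variety of dimension $g\geq1$ over $K$, let $H\in\NS(A)_\Q$, and let $k\geq1$.
\begin{enumerate}[(i)]
\item Suppose that $g\geq2$, or $p\neq2$, or $k=1$. Then there are a strong deformation retraction $\tau$ of $M_{H,k}(A)^{\an}$ onto $\Sigma(M_{H,k}(A))$ and an isomorphism
\[
\phi\colon\Sigma\big(M_{H,k}(A)\big)\xrightarrow{\ \sim\ }M^{\Lambda_H}_{H,k}(A^{\trop})
\qquad\text{with}\qquad \phi\circ\tau=\trop .
\]
\item Suppose that $g=1$, $p=2$, and $k\geq2$. Then the restriction of $\trop$ to $\Sigma(M_{H,k}(A))$ is surjective but not injective. If $F_1,\dots,F_s$ are distinct points of $M^{\Lambda_H}_{H,1}(A^{\trop})$, its fiber over $\bigoplus_jF_j^{\oplus m_j}$ is in bijection with
\[
\prod_{j=1}^s\Sym^{\lfloor m_j/2\rfloor}I,\qquad\text{where}\quad I=\{r\in(0,1] : r\geq|2|\}.
\]
\end{enumerate}
\end{maintheorem}

For totally degenerate $A$ in characteristic zero, the identification in (i) is the statement of \cite[Theorem B]{GKUW}. It was preceded by the case of Tate curves \cite{GUZ}; principal bundles on Tate curves are studied in \cite{GKUZ}. The residue characteristic is not restricted in \cite{GKUW}, but the passage from $k=1$ to general $k$ is made there by quoting Brown and Mazzon \cite{BM}, who work in equicharacteristic zero. Part (ii) shows that this step is delicate when $0<p\leq k$. With Temkin's definition of the skeleton, the identification fails for Tate curves over $\mathbb C_2$.

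\subsection*{Wild ramification in symmetric powers}
The K\"ahler seminorm of a form can increase when the form descends along a wildly ramified cover. A quotient may therefore acquire new skeleton points. The next result controls this for symmetric powers of arbitrary varieties.

\begin{maintheorem}[see Theorem \ref{thm:sym}]\label{mainC}
Let $\omega$ be a non-zero rational pluricanonical form of even degree on a $K$-variety $X$ of dimension $n\geq1$, with $\|\omega\|\leq1$. Let $\theta$ denote both $\omega^{\boxtimes k}$ and its descent to $\Sym^kX$. Unless $n=1$, $p=2$, and $k\geq2$, there is a constant $c=c(n,k,p)>0$ such that
\[
\|\theta\|_w\leq\|\theta\|_v\leq\|\theta\|_w^{\,c}
\]
for every valuation $w$ on $K(X^k)$ with restriction $v$ to $K(\Sym^kX)$. In particular, the locus $\|\theta\|=1$ on $\Sym^kX$ is the quotient of the same locus on $X^k$.
\end{maintheorem}

Theorem \ref{mainC} needs no models and no resolution of singularities. It is an analogue for Berkovich spaces of Yasuda's theorem \cite{Yasuda24} that the log pair attached to a permutation representation is always log canonical, and klt outside characteristic two. The numerical comparison behind Lemma \ref{lem:cyclic} also appears in \cite{Yasuda14}. The principle that the different governs K\"ahler seminorms in covers is due to \cite{Temkin,CTT}. We use it in the form of a trace inequality, which we prove with the norm map of Milnor $K$-theory.

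\section{Semi-homogeneous bundles in arbitrary characteristic}\label{sec:moduli}

Fix a polarization of $A$. Stability is meant in the sense of Gieseker; for the moduli scheme in positive characteristic see \cite{Langer}.

\subsection{Simple bundles}
Choose $e>0$ such that $eH$ is the class of a line bundle $D$, and put $\phi_H=\phi_D/e\in\Hom(A,A^\vee)_\Q$. Then $A_H$ is the image of $(e,\phi_D)\colon A\to A\times A^\vee$. The first projection $\pi$ is an isogeny, and the second is $\pi'=\phi_H\circ\pi$. Let $\mc S_H$ be the set of isomorphism classes of simple semi-homogeneous bundles of slope $H$. The following facts hold in every characteristic.

\begin{theorem}[{\cite[\S\S3--7]{Mukai}}]\label{thm:mukai}
\begin{enumerate}[(i)]
\item The set $\mc S_H$ is a single non-empty orbit of $\Pic^0(A)$. Each $E\in\mc S_H$ is stable, has $\dim\Ext^1(E,E)=g$, and is the push-forward of a line bundle along an isogeny.
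\item The semi-homogeneous bundles of slope $H$ are the iterated extensions of members of $\mc S_H$. All $\Ext$-groups between distinct members vanish.
\item The stabilizer of $E\in\mc S_H$ in $A^\vee$ is the finite group scheme $\Delta_H=\pi'(\ker\pi)$. Moreover, $\pi^*E\cong L_E^{\oplus n(H)}$ for a line bundle $L_E$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:simple}
We have $\Delta_H=\ker\pi^\vee$. The set $\mc S_H$ underlies a smooth connected component $X$ of the moduli scheme, and $E\mapsto L_E$ is an isomorphism $X\cong\Pic^{\pi^*H}(A_H)$.
\end{proposition}

\begin{proof}
Since $\phi_H$ is self-dual, $\pi^\vee\pi'=\pi'^\vee\pi$. So $\pi^\vee$ kills $\Delta_H$. Both $\Delta_H$ and $\ker\pi^\vee$ have order $\deg\pi$, hence they coincide. The orbit map embeds $A^\vee/\Delta_H$ as a closed subscheme of the stable locus. This embedding is also open, because the tangent spaces $\Ext^1(E,E)$ have dimension $g$. Finally, $E\mapsto L_E$ is an equivariant map between two torsors under $A^\vee/\Delta_H=A_H^\vee$.
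\end{proof}

\subsection{The general case}
Let $E_x$ be the bundle corresponding to $x\in X$. Choose an \'etale surjection $U\to X$, with $U$ affine, over which there is a universal bundle $\mc E$. For a flat family $\mc F$ of sheaves on $A$ over a $K$-scheme $V$ of finite type, put
\[
\widehat{\mc F}=R^g\pr_{U\times V*}(\mc E^\vee\otimes\mc F),\qquad
Z(\mc F)=\{(x,t)\in X\times V:\Ext^*(E_x,\mc F_t)\neq0\}.
\]
The set $Z(\mc F)$ is closed. Relative duality gives
\begin{equation}\label{eq:duality}
\Hom(\widehat{\mc F},\mc N)=\Hom(\mc F,\mc E\otimes\mc N)
\end{equation}
for coherent sheaves $\mc N$ on $U\times V$, with pull-backs to $A\times U\times V$ understood.

Let $F$ be a single sheaf with $Z(F)$ finite. Then $R\pr_{U*}(\mc E^\vee\otimes F)$ is a perfect complex in degrees $[0,g]$ with finite support on a regular scheme of dimension $g$. It is therefore exact in degrees $<g$ \cite[\S13]{Mumford}. Hence $F\mapsto\widehat F$ is exact on such sheaves, and the lengths of the stalks of $\widehat F$ define a zero-cycle $c(F)$ on $X$.

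\begin{lemma}\label{lem:cycle}
We have $c(E_x)=[x]$. Let $F$ be semistable, with the Hilbert polynomial of $E_x^{\oplus k}$. Then $F$ is semi-homogeneous of slope $H$ if and only if $Z(F)$ is finite and $\deg c(F)=k$.
\end{lemma}

\begin{proof}
We have $Z(E_x)=\{x\}$. At a point $u\in U$ over $x$, the stalk of $\widehat{E_x}$ is cyclic, say $\mc O_u/J$, because $E_x$ is simple. By \eqref{eq:duality}, the family $\mc E$ is constant over $\operatorname{Spec}\mc O_u/J$. As $U\to X$ is \'etale, $J$ is the maximal ideal. This proves the first claim and the ``only if'' part.

Conversely, let $x$ occur in $c(F)$. By \eqref{eq:duality} there is a non-zero map $F\to E_x$. It is surjective because $E_x$ is stable. Its kernel is zero or semistable with the same reduced Hilbert polynomial, and has cycle $c(F)-[x]$. After $k$ such steps the kernel has rank zero, so it vanishes.
\end{proof}

\begin{theorem}\label{thm:moduli}
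The locus $S=S_{H,k}(A)$ is a connected component of the moduli scheme. Taking direct sums gives an isomorphism $\Sym^kX\to S_{\mathrm{red}}$. If $\operatorname{char}K=0$, then $S$ is reduced.
\end{theorem}

\begin{proof}
Let $\mc F$ be a family over $V$ of semistable sheaves with the Hilbert polynomial of $E_x^{\oplus k}$. Since $X$ is proper, the fibers of $Z=Z(\mc F)\to V$ are finite over an open subset, to which we restrict. By the fiberwise exactness above, $\widehat{\mc F}$ is then $V$-flat. The two pull-backs of $\mc E$ to $U\times_XU$ differ by a line bundle from the base. So the annihilator of $\widehat{\mc F}$ descends and makes $Z$ a finite $V$-scheme.

\'Etale locally on $V$, the map $Z\to X$ lifts to $U$. Pulling back $\widehat{\mc F}$ along a lift gives a $V$-flat sheaf $\mc N$ on $Z$. Another lift changes $\mc N$ by a line bundle on $Z$, and such a line bundle is trivial locally on $V$. The rank of $\mc N$ over $V$ is locally constant. Where it equals $k$, the determinant construction of \cite[\S6.3]{Deligne} gives a well-defined morphism $V\to\Sym^kX$, namely $t\mapsto c(\mc F_t)$, compatibly with base change.

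By Lemma \ref{lem:cycle}, being semi-homogeneous of slope $H$ is thus an open condition. It depends only on the $S$-equivalence class. Hence $S$ is open in the moduli scheme and corepresents the corresponding subfunctor, and we obtain a morphism $c\colon S\to\Sym^kX$. The direct sum morphism $\Sym^kX\to S$ is surjective, so $S$ is also closed and connected. It is a section of $c$, as one checks on $K$-points of the reduced scheme $\Sym^kX$. It is therefore a closed immersion onto $S_{\mathrm{red}}$.

Let $\operatorname{char}K=0$. Since $S$ is a good quotient of an open subscheme of a Quot scheme, it suffices to show that the classifying map of every family $\mc F$ over an Artinian local scheme $V$ factors through $S_{\mathrm{red}}$. Here $Z$ lifts to $U$, and \eqref{eq:duality} gives a map
\[
\mc F\longrightarrow\pr_{A\times V*}(\mc E\otimes\mc N).
\]
It is an isomorphism: flatness reduces this to the closed fiber, and exactness reduces it to $F=E_x$. Let $R$ be the scheme of $k$-dimensional representations of $\mc O(U)$. The formula $\mc N\mapsto\pr_*(\mc E\otimes\mc N)$ defines a $\GL_k$-invariant morphism $R\to S$, and we have shown that $V\to S$ factors through it. Finally, $R/\!/\GL_k=\Sym^kU$ is reduced. This is \cite[Theorem 3]{Vaccarino} for affine spaces, and it passes to closed subschemes because $\GL_k$ is linearly reductive.
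\end{proof}

\section{Tropicalization for arbitrary reduction}\label{sec:trop}

\subsection{Uniformization and line bundles}
We recall the theory of \cite{BL}; see also \cite[\S3]{Gubler} and \cite[\S\S3--4]{FRSS}. We have $A^{\an}=G^{\an}/\Lambda$ for an extension
\[
1\longrightarrow T\longrightarrow G\xrightarrow{\ q\ }B\longrightarrow0
\]
of an abelian variety with good reduction by a torus. Let $M$ and $N$ be the character and cocharacter lattices of $T$. The tropicalization map $G^{\an}\to N_\R$ embeds the period lattice $\Lambda$ as a full lattice and induces $A^{\an}\to A^{\trop}=N_\R/\Lambda$. These data are functorial in $A$. The dual $A^\vee$ has character lattice $\Lambda$ and period lattice $M$.

For a line bundle $L$ on $A$, the homomorphism $\phi_L$ induces the same map $H_L\colon\Lambda\to M$ on period lattices and on character lattices. The pairing $\langle\lambda,H_L(\mu)\rangle$ is symmetric. The pull-back of $L$ to $G^{\an}$ is isomorphic to the pull-back of a line bundle on $B$, and so it inherits a model metric. An element $\lambda\in\Lambda$ changes the logarithm of this metric by the function
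\[
u\longmapsto\langle u,H_L(\lambda)\rangle+\tfrac12\langle\lambda,H_L(\lambda)\rangle+\ell(\lambda)
\]
of $u\in N_\R$, where $\ell\in\Hom(\Lambda,\R)$ is well defined modulo $M$. This cocycle defines a tropical line bundle $L^{\trop}=L(H_L,\ell)$. We fix signs so that for $B=0$ this is the definition of \cite[\S5.1]{GKUW}. The construction is additive in $L$, and commutes with field extensions and with pull-back along homomorphisms. On $\Pic^0(A)$ it is the tropicalization map of $A^\vee$, with target $\Hom(\Lambda,\R)/M$.

A class $H\in\NS(A)_\Q$ thus induces a map $\Lambda\to M_\Q$, which we also call $H$. Let $\Gamma\subseteq\Lambda$ have finite index with $H(\Gamma)\subseteq M$, and let $h\colon N_\R/\Gamma\to A^{\trop}$ be the associated cover. By \cite[\S3]{GKUW}, the tropical vector bundles $h_*L(H,\ell)$ are semi-homogeneous of slope $H$, and their isomorphism classes form the real torus
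\[
M^\Gamma_{H,1}(A^{\trop})=\Hom(\Gamma,\R)\big/\big(M+H(\Lambda)\big).
\]
Its integral affine structure is given by $\Gamma$. By definition, $M^\Gamma_{H,k}(A^{\trop})=\Sym^kM^\Gamma_{H,1}(A^{\trop})$.

\subsection{Tropicalizing semi-homogeneous bundles}
Let $\Lambda_H$ and $M_H$ be the period and character lattices of $A_H$. The isogeny $\pi$ gives inclusions $\Lambda_H\subseteq\Lambda$ and $M\subseteq M_H$ of finite index.

\begin{lemma}\label{lem:lattices}
We have $H(\Lambda_H)\subseteq M$ and $M_H=M+H(\Lambda)$. If $B=0$, then $\Lambda_H$ is the lattice $\Lambda^c_H$ of \cite{GKUW}. That is, it consists of the $\lambda\in H^{-1}(M)$ with $\chi^{H(\mu)}(\lambda)=\chi^{H(\lambda)}(\mu)$ for all $\mu\in H^{-1}(M)$.
\end{lemma}

\begin{proof}
The map $\pi'$ induces $H\colon\Lambda_H\to M$ on periods and $H\colon\Lambda\to M_H$ on characters. Let $T_H$ and $T'$ be the tori of $A_H$ and $A^\vee$. Every finite subgroup scheme of $T_H$ embeds into $A_H^{\an}$, and $A_H\to A\times A^\vee$ is a closed immersion. So the diagonalizable group $\ker(T_H\to T\times T')$ is trivial. Hence the map $M\oplus\Lambda\to M_H$, $(m,\lambda)\mapsto m+H(\lambda)$, is surjective.

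It follows that $T_H$ is cut out by the characters $(-H(\mu),\mu)$ with $\mu\in H^{-1}(M)$. If $B=0$, then $\Lambda_H=T_H\cap(\Lambda\oplus M)$. Taking valuations shows that an element of this intersection has the form $(\lambda,H(\lambda))$. The equations of $T_H$ then become the stated conditions.
\end{proof}

\begin{example}
In general $\Lambda_H$ depends on the abelian part. Let $\operatorname{char}K\neq2$, let $B$ be an elliptic curve with good reduction, and let $b\in B$ have order two. Take $G=\G_m\times B$ and $\Lambda=\Z\cdot(s,b)$ with $0<|s|<1$. Let $H$ be the pull-back of the class of degree $\frac12$ on $B/\langle b\rangle$. The induced map $\Lambda\to M_\Q$ is zero. But $A_H=\G_m/\langle-1,s\rangle\times B/\langle b\rangle$, with $\pi$ induced by doubling on $G$, so $\Lambda_H=2\Lambda$.
\end{example}

\begin{definition}
Let $E\in\mc S_H$ and write $L_E^{\trop}=L(H,\ell)$ on $A_H^{\trop}$. With $h\colon N_\R/\Lambda_H\to A^{\trop}$ as above, put
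\[
E^{\trop}=h_*L(H,\ell).
\]
This is well defined by Lemma \ref{lem:lattices}. The tropicalization of an arbitrary semi-homogeneous bundle is the direct sum of the tropicalizations of its Jordan--H\"older factors. Applying this over all complete algebraically closed extensions of $K$ defines $\trop\colon M_{H,k}(A)^{\an}\to M^{\Lambda_H}_{H,k}(A^{\trop})$.
\end{definition}

\begin{proposition}\label{prop:trop}
\begin{enumerate}[(i)]
\item Identify $X=M_{H,1}(A)$ with $A_H^\vee$ by choosing an origin. Then there is an isomorphism of integral affine manifolds $M^{\Lambda_H}_{H,1}(A^{\trop})\cong(A_H^\vee)^{\trop}$ under which $\trop$ is the tropicalization map of $A_H^\vee$.
\item Let $E=f_*L'\in\mc S_H$ for an isogeny $f\colon A'\to A$ and a line bundle $L'$. Then $L'^{\trop}=L(H,\ell')$ for some $\ell'$, and $E^{\trop}=h_*L(H,\ell')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lattices}, both tori in (i) equal $\Hom(\Lambda_H,\R)/M_H$. The claim follows from Proposition \ref{prop:simple} and the additivity of $L\mapsto L^{\trop}$.

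For (ii), the projection formula gives $\ker f^\vee\subseteq\Delta_H=\ker\pi^\vee$. So $\pi=f\circ j$ for an isogeny $j$. The bundle $f^*E$ is an iterated extension of translates of $L'$ and surjects onto $L'$. Hence $L'$ has class $f^*H$, and there is a non-zero map $L_E\to j^*L'$. These two line bundles are numerically equivalent, so the map is an isomorphism. Now use that tropicalization commutes with $j^*$.
\end{proof}

In \cite{GKUW} one tropicalizes $E$ by writing it as $f_*L'$, where $f$ is the cover defined by a sublattice of $\Lambda$. By (ii), the two constructions agree when $B=0$. For general $A$ such covers do not suffice; if $A$ has good reduction, it has no non-trivial ones.

\section{K\"ahler seminorms on symmetric powers}\label{sec:kahler}

\subsection{The K\"ahler seminorm}
Let $F/K$ be a finitely generated field of transcendence degree $n$. A \emph{valuation} on $F$ is a real absolute value extending that of $K$. A \emph{coordinate system} is a separating transcendence basis $u=(u_1,\dots,u_n)$. We write $\dlog u=\bigwedge_i du_i/u_i$, and $\partial_i=u_i\,\partial/\partial u_i$ for the dual derivations. For a valuation $v$ and a form $\omega\in(\Omega^n_{F/K})^{\otimes m}$ of degree $m$, put
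\[
\|\omega\|_v=\inf_u\big|\omega/(\dlog u)^{\otimes m}\big|_v^{1/m}.
\]
This is the $m$-th root of Temkin's K\"ahler seminorm. On a smooth variety that seminorm vanishes at all points not lying over the generic point. It can be computed on the completed residue field \cite[Theorem 5.6.6]{Temkin}, so it is invariant under local analytic isomorphisms.

If $\|\omega\|\leq1$ at all valuations of the function field of a variety $Y$, we write $\Sk(Y)$ for the locus $\|\omega\|=1$. Two inequalities are immediate from the definition. First, $\|\omega\|_w\leq\|\omega\|_v$ if $w$ extends $v$ to a finite separable extension. Second, $\|\omega\boxtimes\omega'\|_w\leq\|\omega\|_y\|\omega'\|_z$ if $w$ is a valuation on a product with projections $y$ and $z$.

We call $u$ a \emph{frame} at $v$ if $\|\dlog u\|_v=1$. We call $v$ \emph{monomial} in $u$ if $|\sum a_\mu u^\mu|_v=\max|a_\mu u^\mu|_v$ for all Laurent polynomials over $K$. A derivation $\partial$ is \emph{contracting} if $|\partial f|_v\leq|f|_v$ for all $f$. Since $K$ is algebraically closed, the tensor product $y\otimes z$ of two valuations is again a valuation \cite[Corollaire 3.14]{Poineau}.

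\begin{lemma}\label{lem:frames}
\begin{enumerate}[(i)]
\item A coordinate system is a frame if and only if all $\partial_i$ are contracting.
\item If $u$ is a frame at $v$, then $v$ is monomial in $u$. The converse holds if the completion of $F$ is unramified over that of $K(u)$.
\item Let $u,u'$ be coordinate systems of $F,F'$, and let $w$ be a valuation on $\operatorname{Frac}(F\otimes_KF')$ with restrictions $y,z$. Then $(u,u')$ is a frame at $w$ if and only if $u,u'$ are frames at $y,z$ and $w=y\otimes z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the $\partial_i$ are contracting, then every Jacobian $\det(\partial_if_j/f_j)$ has absolute value at most $1$, so $u$ is a frame. If $|\partial_if|>|f|$, then replacing $u_i$ by $f$ shows that $\|\dlog u\|<1$.

(ii) Suppose that $u$ is a frame, and that $P=\sum a_\mu u^\mu$ violates monomiality with as few terms as possible. All its terms have the same absolute value. We may assume that one term is $1$, so that $|P|<1$. If $p>0$ divides all exponents, replace $P$ by $\sum a_\mu^{1/p}u^{\mu/p}$, which has the same properties. We may thus assume that some exponent has an entry $\mu_i$ with $|\mu_i|=1$. Then $\partial_iP$ has fewer terms, one of which has absolute value $1$, and $|\partial_iP|\leq|P|<1$. This is a contradiction.

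For the converse, $\partial_i$ is contracting on the completion of $K(u)$. An unramified extension has an orthonormal basis of powers of an element $a$ whose minimal polynomial $Q$ satisfies $|Q'(a)|=1$. Differentiating $Q(a)=0$ gives $|\partial_ia|\leq1$, so $\partial_i$ remains contracting.

(iii) Contracting derivations of $F$ and $F'$ are contracting for the tensor norm. By (i), this gives the ``if'' part. Conversely, let $(u,u')$ be a frame at $w$. Then $u$ and $u'$ are frames by (i), and $w$ agrees with $y\otimes z$ on $K[u,u']$ by (ii). We have $w\leq y\otimes z$ on $F\otimes F'$, and every non-zero element of this ring divides a non-zero element of $K[u,u']$. Multiplicativity forces equality.
\end{proof}

\subsection{A trace inequality}

\begin{proposition}\label{prop:trace}
Let $L/F$ be finite and separable, let $v$ be a valuation on $F$, and let $\omega$ be a pluricanonical form on $F$. For every $a\in L$,
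\[
|\Tr a|_v\,\|\omega\|_v\leq\max_{w\mid v}\,|a|_w\|\omega\|_w .
\]
\end{proposition}

\begin{proof}
We may assume that $\omega$ is non-zero of degree one. Let $C$ exceed the right-hand side. For each $w\mid v$ we can write $a\omega=c_w\dlog u^w$ with $|c_w|_w<C$. By weak approximation there is a decomposition $1=\sum_wb_w$ with $|b_wc_w|_{w'}<C$ for all $w,w'$. Hence it suffices to prove that
\[
\|\Tr(c\dlog u)\|_v\leq C
\]
whenever $u$ is a coordinate system of $L$ and $|c|_w<C$ for all $w\mid v$.

Let $x$ be a variable, and give $F(x)$ the Gauss valuation $v'$ with $|x|=C$. Consider
\[
\xi=\Tr_{L(x)/F(x)}\big(\dlog(x-c)\wedge\dlog u\big).
\]
This is the image under $\dlog$ of the norm of the Milnor symbol $\{x-c,u_1,\dots,u_n\}$. Indeed, over a Galois closure both norm and trace become the sum over all conjugates \cite[\S7.3]{GS}. So $\xi$ is an integral combination of logarithmic forms, and $\|\xi\|_{v'}\leq1$.

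Write $\dlog u=h\omega$ with $h\in L$. Since $dc\wedge\dlog u=0$, we have
\[
\xi=R\cdot\dlog x\wedge\omega,\qquad R=\Tr\frac{hx}{x-c}=\sum_{j\geq0}\Tr(hc^j)\,x^{-j}.
\]
The series converges by our assumption on $c$. Thus $|R|_{v'}\geq|\Tr(hc)|_v/C$.

It remains to see that $\|\dlog x\wedge\omega\|_{v'}\geq\|\omega\|_v$. For $f=\sum f_jx^j\in F[x]$,
\[
\dlog f=\sum_{f_j\neq0}\frac{f_jx^j}{f}\,(\dlog f_j+j\dlog x),
\]
and the coefficients have absolute value at most $1$. So every logarithmic top form on $F(x)$ is a combination, with such coefficients, of forms $\dlog x\wedge\dlog u'$ where $u'$ is a coordinate system of $F$. This gives the required inequality.
\end{proof}

Suppose that $p>0$, that $L/F$ is cyclic of degree $p$ with generator $\sigma$, and that $w$ is a valuation on $L$. Put
\[
\rho(w)=\sup_{f\in L^\times}\frac{|\sigma f-f|_w}{|f|_w}\quad\text{if }\sigma w=w,\qquad\text{and}\qquad\rho(w)=1\quad\text{otherwise.}
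\]
Then $0<\rho(w)\leq1$.

\begin{corollary}\label{cor:trace}
\begin{enumerate}[(i)]
\item If $p=0$ or $p\nmid[L:F]$, then $\|\omega\|_v=\max_{w\mid v}\|\omega\|_w$.
\item If $L/F$ is cyclic of degree $p$ and $w\mid v$, then $\|\omega\|_v\leq\rho(w)^{1-p}\|\omega\|_w$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) take $a=1$. In (ii), all extensions of $v$ give $\omega$ the same seminorm. If $\sigma w\neq w$, take $a$ close to $1$ at $w$ and close to $0$ at its conjugates. If $\sigma w=w$, take $f\in L\setminus F$ and
\[
a=f^{p-1}\Big/\prod_{i=1}^{p-1}(f-\sigma^if).
\]
Then $\Tr a=1$ by Euler's formula. Each $\sigma^i$ generates the Galois group, so telescoping shows that $|f-\sigma^if|=|f-\sigma f|$. Thus $|a|=(|\sigma f-f|/|f|)^{1-p}$, and we let $f$ vary.
\end{proof}

\subsection{Cyclic and symmetric powers}
In this subsection varieties matter only up to birational equivalence. All forms have the same even degree, so their exterior products are invariant under permutations and descend to quotients. We use the convention $0^0=1$.

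\begin{lemma}\label{lem:cyclic}
Let $p>0$. Let $Y$ and $Z$ be varieties with forms $\omega_Y$ and $\omega_Z$ of seminorm at most $1$, and let $d=\dim Y\geq1$. Let $\sigma$ permute the first $p$ factors of $Y^p\times Z$ cyclically, and put $\theta=\omega_Y^{\boxtimes p}\boxtimes\omega_Z$. Let $w$ be a valuation on $Y^p\times Z$ with projections $y_1,\dots,y_p,z$ and with image $v$ on the quotient by $\sigma$. Then
\[
\|\theta\|_w\leq\rho(w)^{dp(p-1)/2}\,\|\omega_Z\|_z\prod_i\|\omega_Y\|_{y_i}
\qquad\text{and}\qquad
\|\theta\|_v\leq\|\theta\|_w^{1-2/(dp)}\leq1 .
\]
\end{lemma}

\begin{proof}
Put $\rho=\rho(w)$. For the first inequality we may assume that $\sigma w=w$, so that all $y_i$ agree. Let $f$ be the pull-back of a non-constant function on the first factor, and put $f_i=(\sigma-1)^if$ for $0\leq i<p$. These functions are non-zero, and $|f_i|\leq\rho^i|f|$. They arise from the $\sigma^if$ by a unitriangular integer matrix. Hence
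\[
\bigwedge_{i=0}^{p-1}\dlog\sigma^if=\frac{\prod_if_i}{\prod_i\sigma^if}\;\bigwedge_{i=0}^{p-1}\dlog f_i ,
\]
and the coefficient has absolute value at most $\rho^{p(p-1)/2}$. Apply this to each of the $d$ members of a coordinate system on $Y$. Taking the infimum over coordinate systems on $Y$ and $Z$ gives the first inequality.

In particular $\|\theta\|_w^{2/(dp)}\leq\rho^{p-1}$. The second inequality now follows from Corollary \ref{cor:trace}(ii).
\end{proof}

\begin{theorem}\label{thm:sym}
Let $X$ be a variety of dimension $n\geq1$ with a form $\omega$ satisfying $\|\omega\|\leq1$, and put $\theta=\omega^{\boxtimes k}$. Then $\|\theta\|\leq1$ on $\Sym^kX$. Moreover:
\begin{enumerate}[(i)]
\item Unless $n=1$, $p=2$, and $k\geq2$, there is $c=c(n,k,p)>0$ with $\|\theta\|_w\leq\|\theta\|_v\leq\|\theta\|_w^c$ for every valuation $w$ on $X^k$ with image $v$ on $\Sym^kX$. Hence $\Sk(\Sym^kX)=\Sk(X^k)/S_k$.
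\item If $n=1$ and $p=2$, write $k=2l+\epsilon$ with $\epsilon\in\{0,1\}$. Then $\Sk(\Sym^kX)$ is the image of $\Sk\big((\Sym^2X)^l\times X^\epsilon\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p=0$ or $p>k$, Corollary \ref{cor:trace}(i) gives the claim with $c=1$. Otherwise let $P\subseteq S_k$ be a Sylow $p$-subgroup. Put $X_0=X$ and $X_{i+1}=X_i^p/(\Z/p)$. The group $P$ is a product of iterated wreath products of $\Z/p$, so
\[
X^k/P=\prod_iX_i^{a_i},\qquad\text{where }k=\sum_ia_ip^i\text{ in base }p.
\]
Thus $X^k\to X^k/P$ is a composition of quotients as in Lemma \ref{lem:cyclic}, in which $Y$ is some $X_i$ and $Z$ is a product of $X_j$'s. By induction, all forms that occur have seminorm at most $1$.

If $np>2$, every exponent $1-2/(dp)$ is positive; let $c$ be their product. The map $X^k/P\to\Sym^kX$ has degree prime to $p$. So Corollary \ref{cor:trace}(i) gives $\|\theta\|_v\leq\max_{w\mid v}\|\theta\|_w^c$. All $w\mid v$ are conjugate, and (i) follows.

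If $np=2$, perform the steps with $Y=X$ first. They lead to $X'=(\Sym^2X)^l\times X^\epsilon$, on which $\|\theta\|\leq1$. All later steps have $d\geq2$. The same argument gives
\[
\max_{v'\mid v}\|\theta\|_{v'}\leq\|\theta\|_v\leq\max_{v'\mid v}\|\theta\|_{v'}^{c'}
\]
for some $c'>0$, where $v'$ runs over valuations on $X'$. This proves (ii).
\end{proof}

\section{The essential skeleton of the moduli space}\label{sec:skeleton}

\subsection{Abelian varieties}
Let $\mc G\to\mc B$ be the semi-abelian model of $G\to B$ over the valuation ring of $K$. Let $\xi\in B^{\an}$ be the point that reduces to the generic point of the special fiber. The Gauss points of all radii in the $T$-torsor $q^{-1}(\xi)$ form a section of $G^{\an}\to N_\R$. Their image in $A^{\an}$ is Berkovich's skeleton $\Sigma(A)\cong A^{\trop}$.

By \cite[\S6.5]{Berkovich}, $\Sigma(A)$ is a strong deformation retract of $A^{\an}$, and the retraction is the tropicalization map. The homotopy is given by convolution with the Shilov points of the congruence subgroups of $\mc G$ of radius $0\leq s\leq1$. It therefore commutes with translations and with automorphisms of $A$.

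Let $\omega_A$ be the invariant volume form on $A$ that comes from a generator of the invariant volume forms on $\mc G$. Over discretely valued fields the next statement is \cite[Proposition 4.3.2]{HN}.

\begin{lemma}\label{lem:abelian}
We have $\|\omega_A\|\leq1$, with equality exactly on $\Sigma(A)$.
\end{lemma}

\begin{proof}
We may work on $G^{\an}$. Cover the special fiber of $\mc B$ by affine open sets $\mc U\subseteq\mc B$ over which the torsor $\mc G$ is trivial and which admit an \'etale map $z\colon\mc U\to\G_m^{\dim B}$. Let $\chi$ be a basis of characters of $T$. Consider a valuation on $G$ whose image in $B^{\an}$ reduces into $\mc U$. There $|\omega_A/\dlog(\chi,z)|=1$. So $\|\omega_A\|\leq1$, with equality if and only if $(\chi,z)$ is a frame.

If $z$ is a frame at the image point, then that point is monomial in $z$ with all $|z_i|=1$. It thus reduces to the generic point and equals $\xi$. Conversely, $z$ is a frame at $\xi$ because it is \'etale. We conclude by Lemma \ref{lem:frames}(ii) and (iii).
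\end{proof}

\subsection{The moduli space}
Let $X=M_{H,1}(A)$, regarded as an abelian variety by choosing an origin. The form $\theta=(\omega_X^{\otimes2})^{\boxtimes k}$ descends to $M_{H,k}(A)=\Sym^kX$.

\begin{definition}\label{def:skeleton}
The \emph{essential skeleton} $\Sigma(M_{H,k}(A))$ is the set of valuations on the function field of $M_{H,k}(A)$ at which $\|\theta\|$ is maximal.
\end{definition}

For $g\geq2$ or $k=1$, the map $X^k\to\Sym^kX$ is \'etale in codimension one. Then $\theta$ trivializes the bicanonical bundle of the smooth locus. Up to scalars and powers it is the only non-zero regular pluricanonical form there, so this is the usual definition. For $g=1$ and $k\geq2$, the moduli space is a projective bundle over $X$ and has no such forms. In this case $\operatorname{div}\theta=-D$ for the discriminant divisor $D$, and we obtain the skeleton of the log Calabi--Yau pair $(\Sym^kX,\frac12D)$.

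Let $\Sigma^0_k\subseteq M_{H,k}(A)^{\an}$ be the image of $\Sigma(X^k)\cong\Sigma(X)^k$. An \emph{isomorphism} between $k$-th symmetric powers of integral affine manifolds will mean a map induced by an isomorphism of these manifolds.

\begin{theorem}\label{thm:skeleton}
There is a strong deformation retraction $\tau\colon M_{H,k}(A)^{\an}\to\Sigma^0_k$, and $\trop$ restricts to an isomorphism $\phi\colon\Sigma^0_k\to M^{\Lambda_H}_{H,k}(A^{\trop})$ with $\phi\circ\tau=\trop$. We always have $\Sigma^0_k\subseteq\Sigma(M_{H,k}(A))$. Equality holds if $g\geq2$, or $p\neq2$, or $k=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:moduli}, $M_{H,k}(A)^{\an}$ is the topological quotient of $(X^k)^{\an}$ by $S_k$. Berkovich's homotopy on $(X^k)^{\an}$ is $S_k$-equivariant, so it descends to a strong deformation retraction onto $\Sigma(X^k)/S_k=\Sigma^0_k$. (Skeletons of symmetric powers are constructed by such a descent in \cite{Shen}.)

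The retraction of $(X^k)^{\an}$ is the product of the tropicalization maps of the $k$ factors. By Proposition \ref{prop:trop}(i), it sends $(E_1,\dots,E_k)$ to $(E_1^{\trop},\dots,E_k^{\trop})$. Dividing by $S_k$ gives the statements about $\phi$.

Lemma \ref{lem:abelian}, applied to $X$ and to $X^k$, shows that $\|\omega_X\|\leq1$ and that $\Sk(X^k)=\Sigma(X^k)$. By Theorem \ref{thm:sym} we have $\|\theta\|\leq1$ on $\Sym^kX$. The seminorm does not decrease under descent, so it equals $1$ on $\Sigma^0_k$. Hence $\Sigma(M_{H,k}(A))=\Sk(\Sym^kX)\supseteq\Sigma_k^0$. The last assertion is Theorem \ref{thm:sym}(i).
\end{proof}

\section{Elliptic curves in residue characteristic two}\label{sec:exception}

We now assume that $g=1$ and $p=2$. Put $Y=\Sym^2X$ and $I=\{r\in(0,1]:r\geq|2|\}$.

\subsection{The symmetric square}
For each $x\in\Sigma(X)$ we fix $t\in K(X)$ such that $|\omega_X/\dlog t|_x=1$ and such that $\mc H(x)$ is unramified over the completion of $K(t)$. If $X$ has good reduction, take the function $z$ from the proof of Lemma \ref{lem:abelian}. If $X$ is a Tate curve, take any $t$ with $|t/\chi-1|_x<1$. In both cases $t$ is a frame at $x$.

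Let $t_1,t_2$ be the pull-backs of $t$ to $X^2$, and put
\[
e_1=t_1+t_2,\qquad e_2=t_1t_2,\qquad\delta=(t_1-t_2)^2=e_1^2-4e_2 .
\]
Write $L=K(X^2)$, $F=K(Y)$, $L_0=K(t_1,t_2)$, and $F_0=K(e_1,e_2)$. Let $\sigma$ exchange the factors. Since $de_1\wedge de_2=(t_1-t_2)\,dt_1\wedge dt_2$, every valuation $v$ on $F$ whose lifts to $L$ project to $(x,x)$ satisfies
\begin{equation}\label{eq:square}
\|\theta\|_v=|e_1|\,|\delta|^{-1/2}\,\|\dlog e_1\wedge\dlog e_2\|_v .
\end{equation}
We call a valuation $w$ on $L$ with projections $(x,x)$ \emph{diagonal} if the two embeddings $\mc H(x)\to\mc H(w)$ induce the same map on residue fields.

Let $r\in I$ with $r<1$. Let $w_0$ be the valuation on $L_0$ that is monomial in $(t_1,e_1)$, with $|t_1|=|t|_x$ and $|e_1|=r|t|_x$. We have
\[
t_2=-t_1(1-e_1/t_1),\qquad e_2=-t_1^2(1-e_1/t_1),\qquad|t_2/t_1-1|=|e_1/t_1-2|=r .
\]
So $w_0$ is also monomial in $(t_2,e_1)$ and in $(e_1,e_2)$. It is $\sigma$-invariant, hence the only extension of its restriction to $F_0$, and $\sigma$ acts trivially on its residue field.

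The only extension of $w_0$ to $K(X)(e_1)$ that lies over $x$ is the Gauss extension. Here $K(X)$ is embedded through the first factor. Since $\mc H(x)$ is unramified over the completion of $K(t)$, Hensel's lemma extends $t\mapsto t_2$ uniquely to an embedding of $\mc H(x)$ that agrees with the first one on residue fields. Thus $w_0$ has a unique diagonal extension $w_{x,r}$ to $L$, and its completion is that of $K(X)(e_1)$. By uniqueness, $w_{x,r}$ is $\sigma$-invariant. Its residue field is generated by those of $L_0$ and $\mc H(x)$, so $\sigma$ acts trivially on it. Let $y_{x,r}$ be the restriction of $w_{x,r}$ to $F$.

\begin{lemma}\label{lem:square}
The set $\Sk(Y)$ is the disjoint union of $\Sigma_2^0$ and the pairwise distinct points $y_{x,r}$, for $x\in\Sigma(X)$ and $r\in I\setminus\{1\}$. At $y_{x,r}$ the pair $(e_1,e_2)$ is a frame.
\end{lemma}

\begin{proof}
Take completions with respect to $w_{x,r}$. The extensions $\widehat L/\widehat F$ and $\widehat L_0/\widehat F_0$ have degree two. Their residue extensions are purely inseparable, since $f\cdot\sigma f$ and $f^2$ have the same reduction for $|f|\leq1$. The extension $\widehat L/\widehat L_0$ is unramified. So the separable residue degree of $\widehat F/\widehat F_0$ is $[\widehat L:\widehat L_0]=[\widehat F:\widehat F_0]$, and this extension is unramified too. By Lemma \ref{lem:frames}(ii), $(e_1,e_2)$ is a frame. Since $|\delta|=|e_1|^2$, formula \eqref{eq:square} gives $y_{x,r}\in\Sk(Y)$. These points are distinguished by $x$ and by $r=|t_2/t_1-1|$. They do not lie in $\Sigma^0_2$, because $|t_2/t_1-1|=1$ at $x\otimes x$.

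Conversely, let $v\in\Sk(Y)\setminus\Sigma^0_2$, and let $w$ be a lift to $L$. Then $\|\theta\|_w<1$. By Corollary \ref{cor:trace}(ii), $w$ is $\sigma$-invariant and $\rho(w)<1$. Let $x$ be its common projection. Lemma \ref{lem:cyclic} gives
\[
1\leq\rho(w)^{-1}\|\theta\|_w\leq\|\omega_X\|_x^2 .
\]
So $x\in\Sigma(X)$. Since $\rho(w)<1$, the valuation $w$ is diagonal and $r=|t_2/t_1-1|<1$.

Suppose that $|\delta|<|e_1|^2$. Then $|4e_2|=|e_1|^2$. The identity
\[
\dlog e_1\wedge\dlog e_2=-\frac{\delta}{4e_2}\,\dlog e_1\wedge\dlog\delta
\]
and \eqref{eq:square} give $\|\theta\|_v\leq|\delta|^{1/2}/|e_1|<1$, a contradiction. Hence $|\delta|\geq|e_1|^2$. Now \eqref{eq:square} forces $|\delta|=|e_1|^2$ and shows that $(e_1,e_2)$ is a frame. In particular $|e_1|=r|t|_x$ and $|4e_2|\leq|e_1|^2$, so $r\geq|2|$. Moreover, $v$ is monomial in $(e_1,e_2)$. Therefore $w$ extends $w_0$, and $w=w_{x,r}$.
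\end{proof}

\subsection{All symmetric powers}
We identify $M^{\Lambda_H}_{H,1}(A^{\trop})$ with $\Sigma(X)$. The following theorem completes the proof of Theorem \ref{mainB}.

\begin{theorem}\label{thm:exception}
The fiber of $\trop\colon\Sigma(M_{H,k}(A))\to\Sym^k\Sigma(X)$ over a cycle $\sum_jm_j[x_j]$, with distinct $x_j$, is in bijection with $\prod_j\Sym^{\lfloor m_j/2\rfloor}I$.
\end{theorem}

\begin{proof}
For $0\leq s\leq k/2$, consider on $Y^s\times X^{k-2s}$ the valuations
\begin{equation}\label{eq:points}
y_{a_1,r_1}\otimes\dots\otimes y_{a_s,r_s}\otimes b_1\otimes\dots\otimes b_{k-2s},
\end{equation}
where $a_i,b_i\in\Sigma(X)$ and $r_i\in I\setminus\{1\}$. Each factor has a frame, with respect to which the given form has a coefficient of absolute value $1$. By Lemma \ref{lem:frames}(iii), the valuation \eqref{eq:points} is therefore the unique point of $\Sk(Y^s\times X^{k-2s})$ with these projections. Its image lies in $\Sk(\Sym^kX)$ and tropicalizes to $\sum2[a_i]+\sum[b_i]$.

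We claim that all points of $\Sk(\Sym^kX)$ arise in this way. By Theorem \ref{thm:sym}(ii), such a point lifts to $\Sk(Y^l\times X^\epsilon)$. Each projection of the lift has seminorm $1$. If a projection to $Y$ lies in $\Sigma^0_2$, lift further by replacing this factor with $X^2$. The new lift has $\rho=1$: either its two new projections differ, or it restricts to some $x\otimes x$, where $|t_2/t_1-1|=1$. So the seminorm remains $1$ by Corollary \ref{cor:trace}(ii). Repeating this and using Lemma \ref{lem:square}, we arrive at a point of the form \eqref{eq:points}.

It remains to show that the image of \eqref{eq:points} determines the multiset of pairs $(a_i,r_i)$. Lift \eqref{eq:points} to a valuation $w$ on $X^k$. Let $\alpha\neq\beta$ be indices at which $w$ has the same projection $x$, and let $t_\alpha,t_\beta$ be the corresponding pull-backs of $t$. If both indices belong to the $i$-th factor $Y$, then $x=a_i$ and $|t_\alpha/t_\beta-1|=r_i<1$.

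Otherwise they belong to different factors. Define $f_\alpha$ to be $-e_2$ if the factor containing $\alpha$ is $Y$, and $t_\alpha^2$ if it is $X$; define $f_\beta$ likewise. Then $|t_\alpha^2-f_\alpha|$ and $|t_\beta^2-f_\beta|$ are smaller than $|t|_x^2$. Since \eqref{eq:points} is monomial in the product frame, $|f_\alpha-f_\beta|=|t|_x^2$. Hence $|t_\alpha/t_\beta-1|=1$. So the multiset can be read off from the $S_k$-orbit of $w$.

A point of the fiber over $\sum m_j[x_j]$ thus amounts to choosing, for each $j$, a multiset of at most $\lfloor m_j/2\rfloor$ elements of $I\setminus\{1\}$. Padding it with copies of $1$ gives an arbitrary element of $\Sym^{\lfloor m_j/2\rfloor}I$.
\end{proof}

\begin{example}
Let $A$ be an elliptic curve over $\mathbb C_2$, and take $H=0$ and $k=2$. If $A$ has good reduction, the tropical moduli space is a point, while the essential skeleton is parametrized by $[|2|,1]$. If $A$ is a Tate curve, the tropical moduli space is the M\"obius band $\Sym^2S^1$, and the essential skeleton has such an interval over each boundary point.
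\end{example}

\begin{thebibliography}{GKUW23}

\bibitem[Ber90]{Berkovich} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.

\bibitem[BL91]{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991), 653--698.

\bibitem[BC26]{BottiniCarini} A. Bottini and R. Carini, \emph{Semi-rigid stable sheaves: a criterion and examples}, arXiv:2603.09477.

\bibitem[BM19]{BM} M. Brown and E. Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. 155 (2019), arXiv:1712.07235.

\bibitem[CTT16]{CTT} A. Cohen, M. Temkin, and D. Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. 303 (2016), arXiv:1408.2949.

\bibitem[Del73]{Deligne} P. Deligne, \emph{Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII, Lecture Notes in Math. 305, Springer, 1973.

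\bibitem[FRSS18]{FRSS} T. Foster, J. Rabinoff, F. Shokrieh, and A. Soto, \emph{Non-Archimedean and tropical theta functions}, Math. Ann. 372 (2018), arXiv:1705.08212.

\bibitem[GS06]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.

\bibitem[GKUW23]{GKUW} A. Gross, I. Kaur, M. Ulirsch, and A. Werner, \emph{Semi-homogeneous vector bundles on abelian varieties: moduli spaces and their tropicalization}, arXiv:2312.12980.

\bibitem[GKUZ25]{GKUZ} A. Gross, A. Kuhrs, M. Ulirsch, and D. Zakharov, \emph{Tropical reductive groups and principal bundles on metric graphs}, arXiv:2511.05422.

\bibitem[GUZ22]{GUZ} A. Gross, M. Ulirsch, and D. Zakharov, \emph{Principal bundles on metric graphs: the $\GL_n$ case}, arXiv:2206.10219.

\bibitem[Gub10]{Gubler} W. Gubler, \emph{Non-archimedean canonical measures on abelian varieties}, Compos. Math. 146 (2010), 683--730.

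\bibitem[Gul07]{Gulbrandsen} M. Gulbrandsen, \emph{Fourier--Mukai transforms of line bundles on derived equivalent abelian varieties}, arXiv:0711.2238.

\bibitem[HN18]{HN} L. H. Halle and J. Nicaise, \emph{Motivic zeta functions of degenerating Calabi--Yau varieties}, Math. Ann. 370 (2018), arXiv:1701.09155.

\bibitem[KS06]{KS} M. Kontsevich and Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem[Lane24]{Lane} T. Lane, \emph{Semi-homogeneous sheaves and twisted derived categories}, arXiv:2411.10274.

\bibitem[Lang04]{Langer} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[Muk78]{Mukai} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.

\bibitem[Muk81]{Mukai81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

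\bibitem[Mum70]{Mumford} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[MN15]{MN} M. Musta\c{t}\u{a} and J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015), arXiv:1212.6328.

\bibitem[Poi13]{Poineau} J. Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France 141 (2013), 267--297.

\bibitem[She16]{Shen} T. Shen, \emph{A Lefschetz hyperplane theorem for non-Archimedean Jacobians}, arXiv:1610.02417.

\bibitem[Tem16]{Temkin} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Springer, 2016, arXiv:1410.3079.

\bibitem[Vac07]{Vaccarino} F. Vaccarino, \emph{Linear representations, symmetric products and the commuting scheme}, J. Algebra 317 (2007), 634--641.

\bibitem[Yas14]{Yasuda14} T. Yasuda, \emph{The $p$-cyclic McKay correspondence via motivic integration}, Compos. Math. 150 (2014), 1125--1168.

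\bibitem[Yas24]{Yasuda24} T. Yasuda, \emph{Quotient singularities by permutation actions are canonical}, arXiv:2408.13504.

\end{thebibliography}

\end{document}
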